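\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The filtration generated by an analytic observation\\ of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Brownian motion $X$ in $\Rd$ is observed through a real-analytic map $h$ of arbitrary rank. We determine the resulting filtration. The map $h$ factors through a coarsest submetry $\pi$, that is, a coarsest partition of $\Rd$ into equidistant sets, and observing $h(X)$ is the same as observing $\pi(X)$. This gives necessary and sufficient conditions for $X$ to be identified immediately, and for it to be tracked from a known point. The main result is that, if $X_0$ avoids a proper analytic set, the observation filtration is generated by $\pi(X_0)$ and a Brownian motion, whose dimension is computed from $h$ by differentiation. If an algebra associated with $h$ is closed under the Laplacian, the same holds for every starting point. As an application, the filtration of $\int AX\cdot dX$ is Brownian for every square matrix $A$, which answers a question raised by Yor in 1979.
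\end{abstract}

\section{Introduction}

What is known to an observer who watches a Brownian motion $X$ through a map $h$ that is not one-to-one? On the real line, with $h$ analytic and not constant, the answer is short. The observer knows $X$ up to the translations and reflections that preserve $h$. What is seen is therefore a Brownian motion on a line, a circle, a half-line or an interval, and in each case the filtration is that of one real Brownian motion. In $\Rd$, Clark and Crisan \cite{CC} determined when nothing is lost, for maps whose Jacobian has rank $d$ almost everywhere. For analytic maps of this kind the condition is that no nontrivial isometry preserves $h$. They also gave an example of a scalar map that loses nothing. Their criterion does not cover maps with fewer than $d$ components, and it does not describe what remains when something is lost.

Let $h:\Rd\to\R^e$ be any real-analytic map and let $\mathbb Y$ be the filtration generated by $Y=h(X)$. The question has two parts:

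\smallskip
\noindent (a) Which features of $X$ does $\mathbb Y$ determine? This contains the `global' problem of immediate identification and the `local' problem of tracking posed in \cite{CC}.

\smallskip
\noindent (b) Is $\mathbb Y$ the filtration of a Brownian motion, and if so, of what dimension?

\smallskip
Both answers are expressed through the smallest algebra $\Ob$ that contains the components of $h$ and is closed under inner products of gradients. Let $k$ be the maximal number of independent gradients in $\Ob$. For (a), we show that the generic level sets of $\Ob$ are the fibres of a submetry $\pi$, the coarsest through which $h$ factors, and that $\mathbb Y$ is the filtration of $\pi(X)$. The fibres may be much larger than the orbits of the symmetry group of $h$. The signal is identified if and only if $\pi$ is injective. The main result, Theorem \ref{main}, answers (b): if $X_0$ avoids a proper analytic set, then $\mathbb Y$ is generated by $\pi(X_0)$ and a $k$-dimensional Brownian motion. Theorem \ref{everypoint} extends this to every starting point when $\Ob$ is closed under the Laplacian.

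Problem (b) is the innovations problem of nonlinear filtering, posed for perfect observations such as those of \cite{JL} and \cite{CKX}. For observations with nondegenerate noise there are positive results of Krylov \cite{Kr} and of Allinger and Mitter \cite{AM}, obtained by proving uniqueness for the equation driven by the innovations. We follow that strategy, but two features are new. The observed process reflects at folds of $h$. Its drift depends on an unobserved sheet, part of the information about which is erased at every visit to a fold, so the drift is a discontinuous functional of the path. A positive answer cannot be taken for granted. An equivalent change of measure can destroy the Brownian property of a filtration \cite{DFST}, and so can a triple point \cite{Ts}. Nor is smoothness of $h$ enough: the function $e^{-1/x}\mathbf 1_{\{x>0\}}$ yields the filtration of $X^+$, which has discontinuous martingales (compare \cite{La}).

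Problem (b) also has a history in martingale theory. Yor \cite{Yo} asked whether the filtration of $\int_0^t AX_s\cdot dX_s$ is Brownian for every matrix $A$, and proved this for symmetric $A$. Further classes of matrices and low dimensions were treated by Auerhan and L\'epingle \cite{AL} and by Malric \cite{Ma1}. We know of no earlier solution in general. Theorem \ref{yor} gives one, with a formula for the dimension. Malric \cite{Ma2} studied quotients of the Brownian filtration by groups of linear isometries, which are covered by Theorem \ref{everypoint}. To pass to a singular starting point we use a theorem of \'Emery \cite{Em}. The idea of generating observable functions by repeated quadratic covariation appears in \cite{Yo}, \cite{AL} and \cite{CC}.

The geometric part of the argument has precedents in the theory of singular Riemannian foliations. Mendes and Radeschi \cite{MR1} associate a submetry with every polynomial algebra that contains $|x|^2$ and is closed under the Laplacian. Alexandrino and Radeschi \cite{AR} use focal points to show that the mean curvature of such foliations is basic. The estimate of the conjugate cut locus in Lemma \ref{polar} is of the kind found in \cite{MM}. Our algebras satisfy weaker hypotheses, and we prove what is needed.

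Two questions are left open. If the starting point is singular and $\Ob$ is not closed under the Laplacian, we prove only that $\mathbb Y$ is Brownian after every positive time. We also do not know whether an analytic map without symmetries can have $k<d$.

\section{Preliminaries}

Throughout, $X$ is a Brownian motion in $\Rd$ with initial distribution $\mu$, and $\PP^x$ is its law when $X_0=x$. The map $h:\Rd\to\R^e$ is real-analytic and not constant, and $Y=h(X)$. The completed right-continuous filtrations of $X$ and $Y$ are $\mathbb X=(\mathcal X_t)$ and $\mathbb Y=(\mathcal Y_t)$, so $\mathcal Y_0$ is the germ field of the observations. We identify $\sigma$-fields that differ by null sets. A filtration is \textbf{Brownian of dimension $n$} if it is generated by its initial $\sigma$-field and an $n$-dimensional Brownian motion of that filtration. The number $n$ is then determined by the filtration. The map $h$ is \textbf{asymmetric} if no affine isometry $\kappa$ other than the identity satisfies $h\circ\kappa=h$.

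We call a subset of $\Rd$ \textbf{polar} if it lies in a countable union of submanifolds of codimension at least two. Almost surely $X$ does not visit such a set at a positive time. An analytic set is a countable union of analytic submanifolds. It follows from this and the constant rank theorem, by induction on dimension, that an analytic map from a manifold into $\Rd$ sends the set where its rank is at most $d-2$ to a polar set.

Write $\Gamma(f,\varphi)=\nabla f\cdot\nabla\varphi$. The \textbf{observable algebra} $\Ob$ is the smallest algebra of functions that contains the constants and the components of $h$ and is closed under $\Gamma$. It is spanned by a sequence $F=(f_1,f_2,\ldots)$. Put
\[
H_x=\{\nabla f(x):f\in\Ob\},\qquad k=\max_x\dim H_x .
\]
A point $x$ is \textbf{regular} if $\dim H_x=k$, and singular otherwise. The singular points lie in the zero set of a nonzero analytic function, so the regular set is open, dense and of full measure. The dimension of $H_x$ is the rank of the matrix $(\Gamma(f_i,f_j)(x))$, and therefore depends only on $F(x)$. Hence a level set of $F$ through a regular point consists entirely of regular points. By the constant rank theorem it is a closed analytic submanifold of codimension $k$, with normal spaces $H_x$. We call it a \textbf{regular level set}.

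The following examples are justified in the Appendix.

\begin{example}\label{example}
\begin{enumerate}[(i)]
\item If $h(x)=e^{a_1x_1}+\cdots+e^{a_dx_d}$ with all $a_i\ne0$, then $k=d$. The map is asymmetric exactly when the numbers $|a_i|$ are distinct.
\item If $h(x,x')=|x|^2|x'|^2$ on $\R^p\times\R^{p'}$ with $p\neq p'$, then $k=2$, and a regular level set specifies the unordered pair $\{|x|,|x'|\}$. No symmetry of $h$ exchanges the two radii, and $\Ob$ is not closed under the Laplacian.
\item If $h(x,x')=(|x|^2,|x'|^2,x\bar x')$ for a pair of octonions, then $d=16$ and $k=9$. The regular level sets are seven-dimensional, although the only symmetries of $h$ are $\pm I$.
\end{enumerate}
\end{example}

\begin{lemma}\label{lines}
If $f,\varphi\in\Ob$, then $D^n\varphi(\nabla f,\ldots,\nabla f)\in\Ob$ for all $n$. Consequently, if $F(x)=F(x')$, then
\[
F(x+t\nabla f(x))=F(x'+t\nabla f(x'))\quad\text{for all }t\in\R .
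\]
\end{lemma}

\begin{proof}
Denote the function in the statement by $\varphi_n(f)$. Since $\nabla^2f\,\nabla f=\frac12\nabla\Gamma(f,f)$,
\[
\varphi_{n+1}(f)=\Gamma(f,\varphi_n(f))-\tfrac n2\,D^n\varphi\big(\nabla\Gamma(f,f),\nabla f,\ldots,\nabla f\big).
\]
If $\varphi_n(f)\in\Ob$ for all $f\in\Ob$, the last term is in $\Ob$ by polarization. This proves the first assertion by induction. In the second, each component of the two sides is analytic in $t$, and the Taylor coefficients agree.
\end{proof}

A map $\pi$ from $\Rd$ onto a metric space is a \textbf{submetry} if it sends every closed ball onto the closed ball of the same radius about the image of its centre. A submetry is continuous and open, its fibres are equidistant, and it has the following lifting property:
\begin{equation}\label{lift}
\text{if }\pi(x)=\pi(x')\text{ and }x_n\to x,\text{ there are }x_n'\to x'\text{ with }\pi(x_n')=\pi(x_n).
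\end{equation}

\begin{proposition}\label{submetry}
There is a submetry $\pi:\Rd\to B$ with the following properties.
\begin{enumerate}[(i)]
\item $F$ is constant on the fibres of $\pi$, and every regular level set is a fibre.
\item If $h$ is constant on the fibres of a submetry $\pi'$, then so is $\pi$.
\item For every $\mu$, $\mathbb Y$ is the filtration generated by $\bar X=\pi(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L,L'$ be regular level sets, let $z\in L'$, and let $x$ be a point of $L$ nearest to $z$. Then $z-x\in H_x$, so $z=x+\nabla f(x)$ for some $f\in\Ob$. For every $x'\in L$, Lemma \ref{lines} shows that $x'+\nabla f(x')$ lies in $L'$, and its distance from $x'$ is $|z-x|$. Thus $\dist(x',L')\le\dist(z,L)$ for all $x'\in L$ and $z\in L'$. By symmetry both sides equal a number $d_B(L,L')$, and $d_B$ is a metric on the set of regular level sets.

Let $B$ be the completion of this metric space. The map that sends a regular point to its level set is 1-Lipschitz, and extends to $\pi:\Rd\to B$. By continuity $\dist(x,L)=d_B(\pi(x),L)$ for every $x$ and every regular $L$, so $L$ is a fibre. Given $x\in\Rd$ and $b\in B$, take $L_n\to b$ and points $z_n\in L_n$ nearest to $x$. A limit point $z$ satisfies $\pi(z)=b$ and $|z-x|=d_B(\pi(x),b)$. So $\pi$ is a submetry. Applying (\ref{lift}) with regular $x_n$ completes the proof of (i).

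If a smooth function $f$ is constant on the fibres of $\pi'$, then so is
\[
|\nabla f(x)|=\lim_{r\downarrow0}r^{-1}\max_{|z-x|\le r}(f(z)-f(x)).
\]
By polarization, all of $\Ob$ is constant on these fibres. Now (\ref{lift}) for $\pi'$, with regular $x_n$, gives (ii).

If $f(X)$ and $\varphi(X)$ are $\mathbb Y$-adapted, then so are their covariation $\int_0^t\Gamma(f,\varphi)(X_r)\,dr$ and its right derivative. Hence $F(X)$ is adapted. On the regular set $\pi$ is a Borel function of $F$, and $X_t$ is almost surely regular for $t>0$. So $\bar X_t$ is $\mathcal Y_t$-measurable for $t>0$, and for $t=0$ by continuity. Conversely, $h$ is a continuous function of $\pi$.
\end{proof}

We next need coordinates on $B$. Fix a regular level set $L$, with connected components $L_s$, which we call \textbf{sheets}. Choose $y_1,\ldots,y_k\in\Ob$ whose gradients $e_i$ are orthonormal at one point of $L$, and therefore at every point of $L$. For $x\in L$ and $c\in\R^k$ put
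\[
E(x,c)=E_c(x)=x+\nu,\qquad \nu=\sum_ic_ie_i(x).
\]
Every point $z$ has the form $E(x,c)$ with $|c|=\dist(z,L)$. Since $|E(x,c)-x|=|c|$, the map $E$ is proper when $c$ is confined to a compact set. Since $\nu$ is normal to $L$ and has constant length along it,
\begin{equation}\label{gauss}
\nu\cdot dE(v,w)=c\cdot w\qquad(v\in T_xL,\ w\in\R^k).
\end{equation}
Let $S_c(x)$ be the symmetric operator on $T_xL$ defined by the Hessian of $\sum c_iy_i$. The Jacobian determinant of $E$ is
\[
J(x,c)=\det(I+S_c(x)).
\]
By Lemma \ref{lines}, $\Phi(c)=F(E(x,c))$ does not depend on $x$. Let $\Sigma$ be the closed set on which $D\Phi$ has rank less than $k$. It lies in the zero set of the analytic function $\det D_c(y\circ E)$, which equals one at the origin. So $\Sigma$ is nowhere dense and meets each line through the origin in a discrete set.

\begin{lemma}\label{normal}
\begin{enumerate}[(a)]
\item If $c\notin\Sigma$, then $E_c$ is a diffeomorphism of $L$ onto a regular level set, and $J(x,c)\ne0$ for all $x$.
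\item For every $c$, the set $E_c(L)$ is a fibre of $\pi$.
\item The eigenvalues of $S_c(x)$ are constant on each sheet and are bounded by a fixed multiple of $|c|$. In particular, on $L_s$ the Jacobian is a polynomial $J_s(c)$ of degree at most $d$.
\item For every $c$ there are a constant $K$ and a neighbourhood of $c$ on which $K^{-1}\le|J_s|\le K$ for all $s$ such that $J_s(c)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $y'=(y'_1,\ldots,y'_k)$ in $\Ob$ such that $D_c(y'\circ E)$ is invertible at $c$. The gradients of the $y_i'$ are independent at $z=E_c(x)$, so $z$ lies in a regular level set $L'$. For small $t$, the map $E_{tc}$ sends a neighbourhood of $x$ in $L$ onto an open piece of a regular level set, and (\ref{gauss}) gives $\nu\in H_{x+t\nu}$. Thus $\nu\wedge\nabla y_1'\wedge\cdots\wedge\nabla y_k'$ vanishes at $x+t\nu$ for small $t$, and by analyticity for $t=1$. So $\nu=-\nabla f(z)$, where $f$ is a linear combination of the $y_i'$. Its coefficients are determined by $\Gamma(y_i',y_j')(z)$ and by $\nu\cdot\nabla y_j'(z)=\frac d{dt}y_j'(E(x,tc))|_{t=1}$, and so do not depend on $x$. Hence $z\mapsto z+\nabla f(z)$ is a left inverse of $E_c$.

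Now let $z'\in L'$ and $x'=z'+\nabla f(z')$. By Lemma \ref{lines}, $F$ takes the same values along the segments from $z'$ to $x'$ and from $z$ to $x$. Therefore $x'\in L$ and $e_i(x')\cdot\nabla f(z')=-c_i$. As $|\nabla f(z')|=|c|$, it follows that $E_c(x')=z'$. So $E_c$ is a diffeomorphism onto $L'$. Finally, if $dE(v,w)=0$, then applying $dy'$ gives $w=0$, and hence $v=0$.

(b) Take $t_n\to1$ with $t_nc\notin\Sigma$. Each $E_{t_nc}(L)$ is a fibre, so $\pi$ is constant on $E_c(L)$. By (\ref{lift}), any point of the same fibre is a limit of points $E_{t_nc}(x_n)$. The $x_n$ are bounded, so that point lies in $E_c(L)$.

(c) If $\lambda\ne0$ is an eigenvalue of $S_c(x)$, then $J(x,-c/\lambda)=0$, so $-c/\lambda\in\Sigma$ by (a). Thus all eigenvalues lie in
\[
\Lambda_c=\{0\}\cup\{\lambda\neq0:-c/\lambda\in\Sigma\}.
\]
This set does not depend on $x$, and can accumulate only at zero. By continuity the eigenvalues are constant on sheets. The bound holds because $\Sigma$ omits a ball about the origin.

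(d) If $J_s(c)\ne0$, the eigenvalues on $L_s$ lie in $\Lambda_c\setminus\{-1\}$, which is at a positive distance from $-1$. Since $S_c$ is linear in $c$, the bound in (c) shows that the eigenvalues are Lipschitz in $c$, uniformly in $s$.
\end{proof}

Write $\bar\pi(c)=\pi(E(x,c))$. Call $c$ \textbf{admissible} if $J_s(c)\ne0$ for some $s$. The admissible set is open, and $\bar\pi$ is an open map on it. An admissible $c$ lies outside $\Sigma$ exactly when the fibre $E_c(L)$ is regular.

Where $J\neq0$ we may regard $c$ as a local function of $z=E(x,c)$, and we put $g^{ij}=\nabla c_i\cdot\nabla c_j$. Off $\Sigma$ this matrix is determined by $D_c(y'\circ E)$ and $\Gamma(y_i',y_j')$, so it does not depend on $x$. By continuity it defines an analytic Riemannian metric $g$ on the whole admissible set. Moreover,
\begin{equation}\label{lower}
|dE(v,w)|\ge|w|_g\qquad\text{for all }x\in L\text{ and all admissible }c .
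\end{equation}
This is clear off $\Sigma$, and follows elsewhere by continuity.

\begin{lemma}\label{group}
Every admissible point $c$ is the centre of a $g$-ball $D$ carrying a finite group $G$ of isometries that fix $c$, such that $\bar\pi$ induces a homeomorphism of $D/G$ onto an open subset of $B$.
\end{lemma}

\begin{proof}
Write $D_\rho$ for the $g$-ball of radius $\rho$ about $c$. Take $\rho$ so small that the exponential maps at points of $D_{3\rho}$ are diffeomorphisms on balls of radius $4\rho$. Suppose $c',c''\in D_\rho\setminus\Sigma$ have the same image under $\bar\pi$. Since $\bar\pi$ is open and $\Phi$ is an immersion at both points, there is a local diffeomorphism $\theta$ with $\theta(c')=c''$ and $\Phi\circ\theta=\Phi$. It preserves $g$, which is determined by $\Phi$. The formula $\theta=\exp_{c''}\circ\, d\theta\circ\exp_{c'}^{-1}$ extends $\theta$ analytically to $D_{3\rho}$. The extension preserves $g$ and $\Phi$, and moves $c$ by at most $2\rho$.

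The family of all isometric embeddings of $D_{3\rho}$ with these properties is compact. It is also discrete. Indeed, if $\theta_n\to\theta$, choose $a$ with $\theta(a)\notin\Sigma$. Then $\Phi$ is injective near $\theta(a)$, so for large $n$ we have $\theta_n=\theta$ near $a$, and hence everywhere. The family is therefore finite. Let $G$ consist of the members that fix $c$, and choose $D$ so small that every other member moves $D$ off itself.

Two points of $D\setminus\Sigma$ now have the same image exactly when they lie in one $G$-orbit. By continuity $\bar\pi$ is $G$-invariant on $D$. If two distinct orbits had the same image, the images of disjoint invariant neighbourhoods of them would overlap in an open subset of $B$. This subset would contain a regular level set, which is impossible. So the induced map is injective, continuous and open.
\end{proof}

A \textbf{chart} consists of a regular level set $L$, an open set $D$ of admissible points and a group $G$ of isometries of $D$, such that $\bar\pi$ maps $D/G$ homeomorphically onto an open subset of $B$ and $G$ is either trivial or generated by one reflection. In the first case $Z$ denotes the coordinates on $D$. In the second case we take $D$ to be a box in Fermi coordinates $(r,\xi)$ about the mirror. Then $g=dr^2+g_r(\xi)$, the reflection is $r\mapsto-r$, and we put $Z=(|r|,\xi)$. In both cases $Z$ is a system of coordinates on the image of the chart in $B$.

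\begin{lemma}\label{polar}
There are countably many charts, covering an open set $B^*\subset B$, and a polar set $N$ of singular points, such that every $z\notin N$ has the following two properties. First, $\pi(z)\in B^*$. Secondly, in each of these charts, $J(x,c)\ne0$ whenever $E(x,c)=z$ and $c\in D$.
\end{lemma}

\begin{proof}
Let $B^*$ be the union of the images of all charts, choose a countable subcover, and let $N$ be the set of points that fail one of the two properties. A regular point has the first property, because its own level set provides a chart about $c=0$ with trivial group. It has the second by Lemma \ref{normal}(a).

The zero set of $J_s$ is a countable union of analytic submanifolds $W$ of dimension at most $k-1$. At admissible points the kernel of $dE$ is tangent to $L$, by (\ref{lower}). So $E$ has rank at most $d-2$ on $L_s\times(W\cap D)$, and the second property fails only on a polar set.

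For the first property, fix $L$ and write $z=E(x,c)$ with $|c|=\dist(z,L)$. Suppose $J(x,c)\ne0$. The admissible set is covered by countably many of the balls in Lemma \ref{group}. A neighbourhood of $c$, together with its stabilizer, is a chart unless $c$ is fixed by an element whose fixed set has codimension at least two. These exceptional $c$ give a polar set of points $z$.

Suppose instead that $J(x,c)=0$, so that $(x,c)$ lies in some $L_s\times W$. It suffices to show that the restriction of $E$ to this manifold has rank at most $d-2$ at $(x,c)$. If not, it maps a neighbourhood of $(x,c)$ diffeomorphically onto a hypersurface. Along this hypersurface the range of $dE$ is the tangent space, which therefore contains $\nu=dE(0,c)$. Let $\gamma(t)=E(x(t),c(t))$, $-\varepsilon\le t\le0$, be an integral curve of $\nu/|\nu|$ in the hypersurface, ending at $z$. By (\ref{gauss}), $|c(t)|=|c|+t$. The segment from $x(t)$ to $\gamma(t)$, followed by $\gamma$, is then a path from $L$ to $z$ of length $\dist(z,L)$, and so it is straight. Hence $x(t)=x$ and $c(t)$ is a multiple of $c$. The polynomial $J_s$ therefore vanishes on a segment of the line $\R c$, which contradicts $J_s(0)=1$.
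\end{proof}

\section{Necessary Conditions}

To bound what the observer can learn, we compute the local law of $\bar X$. It depends on the position of $X$ within a fibre only through the sheet, and the sheet affects only the drift. Put
\begin{equation}\label{psi}
\psi_s=\tfrac12\log\frac{|J_s|}{\sqrt{\det g}},\qquad U_s=\tfrac12\big(\Delta_g\psi_s+|\nabla_g\psi_s|_g^2\big).
\end{equation}

\begin{lemma}\label{local}
Let $D'\subset\R^k$ be a bounded open set on whose closure $J_s$ does not vanish. Suppose $X_0=E(x,c)$ with $x\in L_s$ and $c\in D'$. Then $X$ has a unique continuous lift $(x_t,C_t)$ to $L_s\times\R^k$, starting at $(x,c)$, up to the exit time $\tau$ of $C$ from $D'$. Until $\tau$, the process $C$ is a diffusion with generator $\frac12\Delta_g+\nabla_g\psi_s\cdot\nabla_g$. On $\{t<\tau\}$ its law has density
\begin{equation}\label{density}
\exp\Big(\psi_s(C_t)-\psi_s(c)-\int_0^tU_s(C_{t'})\,dt'\Big)
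\end{equation}
with respect to the Brownian motion of the metric $g$.
\end{lemma}

\begin{proof}
On $L_s\times\overline{D'}$ the map $E$ is proper and is a local diffeomorphism, so the lift exists until $\tau$. It is a Brownian motion for the pulled-back metric, whose volume element is $|J_s(c)|\,dx\,dc$.

We first show that the Laplacian of a function of $c$ is again a function of $c$. By continuity we may suppose $c\notin\Sigma$. Then $c$ is locally a function of $y'$, as in Lemma \ref{normal}, so it suffices to show that $\Delta f$ is constant on $E_c(L_s)$ for $f\in\Ob$. This is a connected subset of a regular level set $L'$. The trace of $\nabla^2f$ over the normal space is constant on $L'$, by Lemma \ref{lines} with $n=2$. The trace over the tangent space is locally constant, by Lemma \ref{normal}(c) applied to $L'$. So the Laplacian acts on functions of $c$ as an operator $\mathcal L_s$ on $D'$.

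Next we show that $\mathcal L_s$ is symmetric for $|J_s|\,dc$. For small $\rho$ the map $E$ is injective on $L\times\{|c|<\rho\}$, because $\Phi$ and each $E_c$ are injective there, and $J\geq\frac12$ on this set. Hence the volume $V(R)$ of $L_s\cap\{|x|\le R\}$ is $O(R^d)$. Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to one on the unit ball and supported in the ball of radius two. For $f_1,f_2\in C_c^\infty(D')$, apply Green's formula to $f_2$ and $\chi(E/R)f_1$. Both $|\nabla\chi(E/R)|$ and $|\chi(E/R)-\chi(x/R)|$ are $O(1/R)$, so
\[
\int_{L_s}\chi(x/R)\,dx\int_{D'}\big(f_1\mathcal L_sf_2+g^{ij}\partial_if_1\partial_jf_2\big)|J_s|\,dc=O\big(V(3R)/R\big).
\]
Polynomial growth gives $\liminf V(3R)/V(R)<\infty$, so the integral over $D'$ vanishes. Therefore
\[
\mathcal L_s=|J_s|^{-1}\partial_i\,|J_s|\,g^{ij}\partial_j=\Delta_g+2\nabla_g\psi_s\cdot\nabla_g .
\]
The formulas of Girsanov and It\^o now give (\ref{density}).
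\end{proof}

\begin{proposition}\label{germ}
If $X_0$ is almost surely regular, then $\mathcal Y_0=\sigma(\pi(X_0))$. If $\mu$ has a strictly positive density and $X_0$ is $\mathcal Y_0$-measurable, then $k=d$ and $h$ is asymmetric.
\end{proposition}

\begin{proof}
One inclusion follows from Proposition \ref{submetry}. Let $A$ belong to the uncompleted germ field of $Y$. By Blumenthal's law, $\PP^x(A)\in\{0,1\}$ and $\mathbf 1_A=\PP^{X_0}(A)$ almost surely. Let $L$ be a regular level set, and apply Lemma \ref{local} with $c=0$. For every $x\in L$, the process $Y$ is initially the same function of $C$, and the law of $C$ is initially equivalent to that of the $g$-Brownian motion. So $\PP^x(A)$ is constant on $L$. By Lusin's separation theorem it is a Borel function of $\pi(x)$ on the regular set. This proves the first assertion.

Under the second hypothesis, $\pi$ is injective on a set of full Lebesgue measure. By Fubini's theorem the regular level sets cannot have positive dimension, so $k=d$. An isometry $\kappa$ that preserves $h$ preserves $F$, and hence $\pi$. It is therefore the identity almost everywhere, and so everywhere.
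\end{proof}

\section{Sufficient Conditions}

We now give two conditions under which the observation filtration is Brownian. The first concerns only the starting point, and holds whenever $\mu$ has a density.

\begin{theorem}\label{main}
Let $h:\Rd\to\R^e$ be real-analytic and not constant. If $X_0$ is almost surely regular, there is a $k$-dimensional $\mathbb Y$-Brownian motion $\beta$ such that
\[
\mathcal Y_t=\sigma(\pi(X_0))\vee\sigma(\beta_r:r\le t),\qquad t\ge0 .
\]
For an arbitrary initial distribution and every $\varepsilon>0$, the filtration $(\mathcal Y_{\varepsilon+t})_{t\geq0}$ is Brownian of dimension $k$.
\end{theorem}

The process $\beta$ is the innovation of $\bar X$, written in a succession of charts. We show that the reflecting equation which it drives has a unique solution. The difficulty is at a mirror. If one of two nearby paths touches the mirror and the other does not, their conditional laws for the sheet differ by an amount that is not small. However, the second path is then likely to touch the mirror soon, and the expected accumulated difference is of the same order as the distance between the paths.

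\begin{proof}
We treat both assertions together. Let $\mathcal G_0$ be $\sigma(\bar X_0)$ in the first case. In the second case let it be $\mathcal Y_\varepsilon$, and move the time origin to $\varepsilon$. In either case $\mathbb Y$ is generated by $\mathcal G_0$ and $\bar X$, and almost surely $X$ never visits the set $N$ of Lemma \ref{polar}.

\medskip\noindent\emph{Step 1: the process $\beta$.}
Choose countably many open balls $O_n\subset B$, each with its closure inside one of the charts of Lemma \ref{polar}, such that the concentric balls $O_n'$ of half the radius cover $B^*$. Put $\zeta_0=0$. At time $\zeta_j$ select the first $n$ with $\bar X_{\zeta_j}\in O_n'$, and let $\zeta_{j+1}$ be the next exit time from $O_n$. Then $\zeta_j\to\infty$. Otherwise the path would converge to a point of some $O_m'$, only indices $n\le m$ would be selected for large $j$, and each step would move the path by at least a fixed distance.

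On $[\zeta_j,\zeta_{j+1}]$ let $Z_t$ be the coordinates of $\bar X_t$ in the selected chart. By Lemmas \ref{normal}(b) and \ref{polar}, near each point visited by $X$ these coordinates are smooth functions on $\Rd$, except that the first may be the absolute value of one. By the formulas of It\^o and Tanaka, $Z$ is a continuous $\mathbb X$-semimartingale on this interval, with covariation rate $g^{-1}(Z)$. It is $\mathbb Y$-adapted, so by Stricker's theorem it is a $\mathbb Y$-semimartingale. Let $M$ be its $\mathbb Y$-martingale part, and define
\[
d\beta=\sigma(Z)^{-1}dM,\qquad\sigma=(g^{-1})^{1/2}.
\]
By L\'evy's theorem $\beta$ is a $k$-dimensional $\mathbb Y$-Brownian motion. In a chart with a mirror, $\sigma$ is block diagonal with first entry one.

Put $\mathcal B=\mathcal G_0\vee\sigma(\beta)$. It suffices to prove that $\bar X$ is $\mathcal B$-measurable. Indeed, the increments of $\beta$ after $t$ are independent of $\mathcal Y_t$, so a $\mathcal Y_t$-measurable function of $\mathcal G_0$ and $\beta$ does not depend on them.

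Consider the $\mathbb Y$-stopping times $T$ for which $T$ and the stopped path $\bar X^T$ are $\mathcal B$-measurable. This family contains zero and is closed under finite maxima and increasing limits. It therefore has a largest element, again denoted by $T$. We suppose that $\PP(T<\infty)>0$, and construct a larger one.

\medskip\noindent\emph{Step 2: the equation after time $T$.}
Let $\mathcal G=\mathcal G_0\vee\sigma(T,\bar X^T)$, which is contained in both $\mathcal B$ and $\mathcal Y_T$. After $T$, the filtration $\mathbb Y$ is the right-continuous filtration generated by $\mathcal G$ and the subsequent path. The chart in use at time $T$ is $\mathcal G$-measurable. So is the point $c\in D$ with $\bar\pi(c)=\bar X_T$, where we take $r\geq0$ if there is a mirror.

By Lemma \ref{normal}(b), $X_T=E(x,c)$ for some measurably chosen $x\in L$. Put
\[
p_s=\PP(x\in L_s\mid\mathcal G).
\]
Since $X_T\notin N$, we have $J_s(c)\ne0$ whenever $p_s>0$. The $J_s$ are polynomials of bounded degree, so Lemma \ref{normal}(d) shows that the functions $\psi_s$ with $p_s>0$ are bounded in $C^3$ near $c$, uniformly in $s$.

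There are only countably many charts and rational boxes. We may therefore restrict attention to an event $\Omega_1\in\mathcal G$ of positive probability on which the chart, the $C^3$ bound and a box $D'\ni c$ on which it holds are not random. We take $D'$ so small that $\bar\pi(\overline{D'})$ lies in the ball $O_n$ in use, and we arrange that one of two cases holds:
\begin{enumerate}[(I)]
\item the closure of $D'$ does not meet a mirror;
\item $c$ lies on the mirror, and $D'$ is symmetric, of half-width $\eta$ in the variable $r$.
\end{enumerate}
Move the time origin to $T$, and let $\tau$ be the exit time of $\bar X$ from $\bar\pi(D')$. By the strong Markov property and Lemma \ref{local}, given $\mathcal G$, the process $\bar X$ is until $\tau$ the image of a diffusion $C$ whose law has density (\ref{density}) with probability $p_s$.

Consider case (II), and write $C=(R,\Xi)$, so that $Z=(|R|,\Xi)$. Under the $g$-Brownian law, given $Z$, the signs of the excursions of $R$ from zero are independent and fair. To see this, remove the drift of $R$ by Girsanov's theorem. That drift is odd in $r$, so the density is a functional of $Z$. Then $R$ is a standard Brownian motion, $\Xi$ solves an equation involving only $|R|$ and an independent noise, and the claim is the classical one.

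Let $U_s^{\mathrm e}$ and $U_s^{\mathrm o}$ be the even and odd parts of $U_s$ in $r$, and let $\psi_s^\pm(r,\xi)=\psi_s(\pm r,\xi)$. With $\lambda_t$ the last zero of $R$ in $[0,t]$, put
\[
u_s(t)=\int_{\lambda_t}^tU_s^{\mathrm o}(Z_{t'})\,dt',\qquad
a_s(t)=\int_0^t\big(U_s^{\mathrm o}(Z_{t'})\tanh u_s(t')-U_s^{\mathrm e}(Z_{t'})\big)\,dt' .
\]
Averaging (\ref{density}) over the sign of a completed excursion $I$ replaces $\exp(-\int_IU_s)$ by $\exp(-\int_IU_s^{\mathrm e})\cosh(\int_IU_s^{\mathrm o})$. The zero set of $R$ has measure zero, and within an excursion the derivative of $\log\cosh u_s$ is $U_s^{\mathrm o}\tanh u_s$. By Bayes' formula, the conditional probability, given the observations, that the sheet is $s$ and the current sign is $\pm$ is therefore proportional to
\[
w_s^\pm(t)=p_s\,\frac{\exp\big(\psi_s^\pm(Z_t)-\psi_s(c)+a_s(t)\mp u_s(t)\big)}{\cosh u_s(t)} .
\]
Given the sheet and the sign, the drift of $Z$ is $b_0(Z)+\nabla_g\psi_s^\pm(Z)$, where $b_0$ is the drift of $\frac12\Delta_g$ in our coordinates. Projecting onto $\mathbb Y$, we obtain until $\tau$
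\begin{equation}\label{sde}
dZ=\sigma(Z)\,d\beta+b\,dt+(d\ell,0),\qquad
b=b_0(Z)+\frac{\sum_{s,\pm}w_s^\pm\,\nabla_g\psi_s^\pm(Z)}{\sum_{s,\pm}w_s^\pm}.
\end{equation}
Here $\ell$ is continuous and nondecreasing, and increases only when $|R|=0$. In case (I) the same equation holds with $\ell=0$, $u_s=0$, $a_s=-\int U_s(Z)\,dt$ and only the sign $+$.

\medskip\noindent\emph{Step 3: uniqueness.}
Let $\bar X'$ be a copy of $\bar X$ that is conditionally independent of it given $\mathcal B$. As in the Yamada--Watanabe theorem, $\beta$ is a Brownian motion in the joint filtration. The two copies share $T$, $\Omega_1$, $c$ and the $p_s$, and both satisfy (\ref{sde}). Primes refer to the second copy. All expectations below are restricted to $\Omega_1$, and $K$ denotes constants that do not depend on $s$, on $t_0\le1$, or on a further reduction of $\eta$. Put $\vartheta=\tau\wedge\tau'\wedge t_0$ and
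\[
\delta=\sup_{t\le\vartheta}|Z_t-Z_t'|,\qquad v_s=|u_s-u_s'|,\qquad V=\sum_sp_s\int_0^\vartheta v_s\,dt .
\]
The ratios $w_s^\pm/p_s$ are bounded above and below, and are Lipschitz functions of $(Z,a_s,u_s)$. Also $|a_s-a_s'|\le K(t_0\delta+\int_0^\vartheta v_s\,dt)$. Hence
\begin{equation}\label{gamma}
\gamma:=\int_0^\vartheta|b-b'|\,dt\le K(t_0\delta+V).
\end{equation}
In case (II), the first coordinates $r$ and $r'$ of $Z$ and $Z'$ have the same martingale part $\beta^1$. Skorokhod's formula for the reflection term gives
\begin{equation}\label{skorokhod}
\sup|\ell-\ell'|\le\gamma,\qquad\sup|r-r'|\le2\gamma .
\end{equation}
Applying the Burkholder--Davis--Gundy inequality in $L^1$ to the remaining coordinates, we get in both cases
\begin{equation}\label{first}
\EE\delta\le K\sqrt{t_0}\,\EE\delta+K\,\EE V .
\end{equation}
In case (I), $V=0$. In case (II) we claim that
\begin{equation}\label{second}
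\EE V\le Kt_0(\EE\delta+\EE V).
\end{equation}

Let $\rho=r\wedge r'$ and $\chi(\rho)=\rho(2\eta-\rho)$, so that $0\le\chi'\le2\eta$ and $\chi''=-2$ on $[0,\eta]$. Since $r-r'$ has finite variation, $\rho-\beta^1$ has finite variation and $d\rho\le d\beta^1+K\,dt+d\ell+d\ell'$. Reduce $\eta$ so that $2\eta K\le\frac12$. It\^o's formula then gives
\[
d\chi(\rho)\le\chi'(\rho)\,d\beta^1-\tfrac12\,dt+2\eta(d\ell+d\ell').
\]
The process $v_s$ is right-continuous and has finite variation. Its continuous part changes at rate at most $K\delta$, and it jumps only when $\chi(\rho)=0$. Integrating the nonnegative process $v_s\chi(\rho)$ by parts and taking expectations, we find
\begin{equation}\label{parts}
\tfrac12\,\EE\int_0^\vartheta v_s\,dt\le2\eta\,\EE\int_0^\vartheta v_s\,(d\ell+d\ell')+Kt_0\,\EE\delta .
\end{equation}
On the support of $d\ell$ we have $u_s=0$, and so $v_s=|u_s'|$. Now $u_s'$ vanishes at the zeros of $r'$. On an excursion interval $I$ of $r'$, truncated at $\vartheta$, it is bounded by $K|I|$. On such an interval $\ell'$ is constant, so by (\ref{skorokhod}) $\ell$ increases by at most $2\gamma$. Summing over $I$ gives
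\[
\int_0^\vartheta v_s\,d\ell\le Kt_0\gamma ,
\]
and the same bound holds for $d\ell'$. Insert these bounds and (\ref{gamma}) in (\ref{parts}), and average with the weights $p_s$. This proves (\ref{second}).

The variables $\delta$ and $V$ are bounded. For small $t_0$, (\ref{first}) and (\ref{second}) therefore force $\delta=0$. The two copies then agree until $\vartheta$, and so $\tau\wedge t_0=\tau'\wedge t_0$. A random variable that equals its conditionally independent copy is $\mathcal B$-measurable. Thus $T+(\tau\wedge t_0)\mathbf 1_{\Omega_1}$ belongs to the family in Step 1, contrary to the maximality of $T$. Hence $T=\infty$ almost surely, which completes the proof.
\end{proof}

The second condition concerns only $h$. Recall that a filtration is \textbf{immersed} in a larger one if its martingales remain martingales in the larger one. We use the following result of \'Emery \cite[Theorem 1 and its corollary]{Em}. \emph{Suppose that $\mathcal F_0$ is trivial, that $(\mathcal F_{\varepsilon+t})_{t\ge0}$ is Brownian of dimension $k$ for every $\varepsilon>0$, and that $(\mathcal F_t)$ is immersed in the filtration of a Brownian motion. Then $(\mathcal F_t)$ is Brownian of dimension $k$.}

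\begin{theorem}\label{everypoint}
Suppose that $\Delta f\in\Ob$ for every $f\in\Ob$. Then, under $\PP^x$ for every $x\in\Rd$, the filtration $\mathbb Y$ is immersed in $\mathbb X$ and is generated by a $k$-dimensional Brownian motion.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$, and let $\beta$ be the Brownian motion constructed above from time $\varepsilon$. For $f\in\Ob$, the continuous $\mathbb X$-local martingale $M^f=f(X)-\frac12\int\Delta f(X)\,dt$ is $\mathbb Y$-adapted. It is therefore also the $\mathbb Y$-martingale part of $f(X)$. In a chart, $F(X)=\Phi(Z)$, so the $M^f$ are integrals of the rows of $D\Phi(Z)\sigma(Z)$ against $\beta$. This matrix has rank $k$ at almost every time. Hence $\beta$ is a stochastic integral with respect to the $M^f$, and is an $\mathbb X$-Brownian motion.

For $t\ge\varepsilon$, the $\sigma$-field $\mathcal Y_\infty$ is generated by $\mathcal Y_t$ and the increments of $\beta$ after $t$, and these increments are independent of $\mathcal X_t$. So $\mathcal Y_\infty$ and $\mathcal X_t$ are conditionally independent given $\mathcal Y_t$. This holds for all $t>0$, since $\varepsilon$ is arbitrary, and trivially for $t=0$. Thus $\mathbb Y$ is immersed in $\mathbb X$, and \'Emery's theorem applies.
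\end{proof}

The hypothesis holds, in particular, when the components of $h$ generate the invariant polynomials of a closed subgroup of $O(d)$. It also holds when they generate one of the Laplacian algebras of \cite{MR1}, which need not come from a group.

\section{Applications}

We first solve the global and local problems for analytic maps of arbitrary rank. Adaptedness is unaffected by a locally equivalent change of measure, so both solutions apply to the class of diffusions considered in \cite{CC}.

Let $\mathcal K$ be the group of affine isometries that preserve $h$. Suppose $k=d$, and let $x,x'$ lie in one regular level set. Then $E(x,c)\mapsto E(x',c)$ is an affine isometry that preserves $F$ and sends $x$ to $x'$. So the regular level sets are the orbits of $\mathcal K$. An element of $\mathcal K$ that fixes a regular point fixes the $e_i$ there, and is the identity. It follows that $\mathcal K$ is discrete and, by continuity, that $\pi$ is the quotient map $\Rd\to\Rd/\mathcal K$.

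\begin{proposition}\label{global}
For a real-analytic map $h:\Rd\to\R^e$ the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is $\mathbb Y$-adapted for every initial distribution.
\item $X_0$ is $\mathcal Y_0$-measurable for some initial distribution with a strictly positive density.
\item $k=d$ and $h$ is asymmetric.
\item Every submetry on whose fibres $h$ is constant is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{germ}. If (iii) holds, then $\pi$ is injective by the preceding paragraph, and (iv) follows from Proposition \ref{submetry}(ii). If (iv) holds, then $\pi$ is an isometry, and (i) follows from Proposition \ref{submetry}(iii).
\end{proof}

For instance, the map of Example \ref{example}(i) identifies $X$ if and only if the $|a_i|$ are distinct. This weakens the subset-sum condition of \cite[Example 2.1]{CC} to one that is also necessary.

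\begin{proposition}\label{tracking}
Under $\PP^x$, the process $X$ is $\mathbb Y$-adapted if and only if $k=d$, the group $\mathcal K$ contains no reflection in a hyperplane, and no element of $\mathcal K$ other than the identity fixes $x$.
\end{proposition}

\begin{proof}
If $\mathbb Y=\mathbb X$, then $k=d$ by the last assertion of Theorem \ref{main}. If $\kappa\in\mathcal K$ fixes $x$, then $\kappa X$ has the same law and the same observations as $X$, so $\kappa$ is the identity. A reflection in $\mathcal K$ is excluded in the same way, by reflecting $X$ after it first hits the mirror.

Conversely, under the three conditions the fixed points of the nontrivial elements of $\mathcal K$ form a closed polar set that does not contain $x$. Off this set $\pi$ is a covering map. So $X$ is the unique lift of $\bar X$ that starts at $x$.
\end{proof}

We turn to Yor's question, for a finite family of real $d\times d$ matrices $A_1,\ldots,A_m$, not all zero. Let $\mathcal J$ be the smallest linear space of symmetric matrices that contains every $A_i^TA_j+A_j^TA_i$ and satisfies
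\[
Q,Q'\in\mathcal J\quad\Longrightarrow\quad QQ'+Q'Q\in\mathcal J\ \text{ and }\ QA_j+A_j^TQ\in\mathcal J\ \text{ for all }j .
\]

\begin{theorem}\label{yor}
Let $X$ start at any point of $\Rd$. The filtration $\mathbb M$ generated by the martingales $M^j_t=\int_0^tA_jX_r\cdot dX_r$, $1\le j\le m$, is the filtration of a Brownian motion of dimension
\[
n=\max_{x\in\Rd}\ \dim\big(\mathcal Jx+\R A_1x+\cdots+\R A_mx\big).
\]
\end{theorem}

\begin{proof}
Put $q_Q(x)=x\cdot Qx$. Then
\[
2A_ix\cdot A_jx=q_{A_i^TA_j+A_j^TA_i}(x),\qquad
\nabla q_Q\cdot A_jx=q_{QA_j+A_j^TQ}(x),\qquad
\Gamma(q_Q,q_{Q'})=2q_{QQ'+Q'Q}.
\]
Taking covariations repeatedly shows that $q_Q(X)$ is $\mathbb M$-adapted for every $Q\in\mathcal J$. Let $h$ list the $q_Q$ for a basis of $\mathcal J$, so that $\mathbb Y\subset\mathbb M$. The algebra generated by $h$ is closed under $\Gamma$. It is also closed under $\Delta$, because each $\Delta q_Q$ is constant. Hence it equals $\Ob$, and $H_x=\mathcal Jx$.

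By Theorem \ref{everypoint}, $\mathbb Y$ is generated by a $k$-dimensional process $\beta$ that is an $\mathbb X$-Brownian motion. Choose $q_1,\ldots,q_k$ among the $q_Q$ with gradients that are independent almost everywhere. The $\mathbb Y$-martingales $\int\nabla q_i(X)\cdot dX$ are stochastic integrals against $\beta$, and their covariation rate is invertible at almost every time. So $\beta$ is in turn a stochastic integral against them.

For almost every $x$, decompose
\[
A_jx=\sum_i\alpha_{ji}(x)\nabla q_i(x)+w_j(x),\qquad w_j(x)\perp H_x .
\]
By the three identities above, the $\alpha_{ji}$ and the inner products $w_i\cdot w_j$ are rational functions of $h$. The contribution of the first sum to $M^j$ is therefore $\mathbb Y$-adapted. It follows that $\mathbb M$ is generated by $\mathbb Y$ and the processes $\int w_j(X)\cdot dX$.

The $w_j$ have rank $n-k$ almost everywhere. Apply the Gram--Schmidt procedure to $n-k$ of them that are independent almost everywhere. This gives orthonormal fields $\hat w_l$, related to the $w_j$ in both directions by coefficients that are functions of $h$. So $\mathbb M$ is generated by $\mathbb Y$ and the processes $\beta'_l=\int\hat w_l(X)\cdot dX$. The $\hat w_l$ are orthogonal to $H_x$, so $\beta'$ has zero covariation with $\beta$. By L\'evy's theorem $(\beta,\beta')$ is an $n$-dimensional Brownian motion, and it generates $\mathbb M$.
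\end{proof}

For a single symmetric matrix $A$, the space $\mathcal J$ is spanned by the positive powers of $A$. Then $n$ is the number of distinct nonzero eigenvalues, as found in \cite{Yo}. For L\'evy's area in the plane, $\mathcal J=\R I$ and $n=2$.

\section{Appendix}

We justify the three parts of Example \ref{example}.

(i) Put $w_i=a_i^2e^{a_ix_i}$ and $h_n=\sum_ia_i^{-2}w_i^n$, as in \cite{CC}. Then $h_1=h$ and $\Gamma(h_1,h_n)=nh_{n+1}$, so every $h_n$ lies in $\Ob$. The gradients $\nabla h_n=(na_i^{-1}w_i^n)_i$, $1\le n\le d$, are independent wherever the $w_i$ are distinct, by Vandermonde's determinant. So $k=d$. Distinct exponentials are linearly independent, so the linear part of a symmetry of $h$ must permute the linear forms $a_ix_i$. If the $|a_i|$ are distinct it is the identity, and the translation part then vanishes too. If $|a_i|=|a_j|$ with $i\neq j$, exchanging $a_ix_i$ and $a_jx_j$ is a nontrivial symmetry.

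(ii) Put $q=|x|^2+|x'|^2$. Then $\Gamma(h,h)=4hq$, $\Gamma(h,q)=8h$ and $\Gamma(q,q)=4q$. So $\Ob$ contains $h$ and $hq$, and is contained in $\R[h,q]$. This gives $k=2$ and the description of the regular level sets. A symmetry of $h$ preserves its zero set, a union of two subspaces of different dimensions, and so it preserves each radius. Finally $\Delta h=2p|x'|^2+2p'|x|^2$ is not symmetric in the two radii, and hence is not in $\Ob$.

(iii) The components of $h$ span the quadratic forms of the identity and of nine anticommuting symmetric involutions $P_0,\ldots,P_8$ of $\R^{16}$; see \cite{Ra}. This span is closed under $\Gamma$. For $z\neq0$ the vectors $P_iz$ are orthogonal and of equal length, and $\sum_i(z\cdot P_iz)^2=|z|^4$, so $z$ lies in their span. Hence $k=9$. A symmetry of $h$ fixes the origin and commutes with the $P_i$. These generate the full matrix algebra, so the symmetry is $\pm I$.

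\begin{thebibliography}{DFST96}

\bibitem[AR15]{AR} M.~M. Alexandrino and M. Radeschi. Isometries between leaf spaces. \emph{Geom. Dedicata} 174 (2015), 193--201.

\bibitem[AM81]{AM} D.~F. Allinger and S.~K. Mitter. New results on the innovations problem for non-linear filtering. \emph{Stochastics} 4 (1981), 339--348.

\bibitem[AL81]{AL} J. Auerhan and D. L\'epingle. Les filtrations de certaines martingales du mouvement brownien dans $\R^n$, II. \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, Springer, 1981, 643--668.

\bibitem[CC24]{CC} J.~M.~C. Clark and D. Crisan. The identification of diffusions from imperfect observations. arXiv:2410.17737, 2024.

\bibitem[CKX09]{CKX} D. Crisan, M. Kouritzin and J. Xiong. Nonlinear filtering with signal dependent observation noise. \emph{Electron. J. Probab.} 14 (2009), 1863--1883.

\bibitem[DFST96]{DFST} L. Dubins, J. Feldman, M. Smorodinsky and B. Tsirelson. Decreasing sequences of $\sigma$-fields and a measure change for Brownian motion. \emph{Ann. Probab.} 24 (1996), 882--904.

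\bibitem[\'Eme05]{Em} M. \'Emery. On certain almost Brownian filtrations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 285--305.

\bibitem[JL97]{JL} M. Joannides and F. LeGland. Nonlinear filtering with continuous time perfect observations and noninformative quadratic variation. \emph{Proc. 36th IEEE Conference on Decision and Control}, 1997.

\bibitem[Kry79]{Kr} N.~V. Krylov. On the equivalence of $\sigma$-algebras in the filtering problem of diffusion processes. \emph{Theory Probab. Appl.} 24 (1979), 772--781.

\bibitem[Lan78]{La} D.~A. Lane. On the fields of some Brownian martingales. \emph{Ann. Probab.} 6 (1978), 499--508.

\bibitem[Mal90]{Ma1} M. Malric. Filtrations browniennes et balayage. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 26 (1990), 507--539.

\bibitem[Mal01]{Ma2} M. Malric. Filtrations quotients de la filtration brownienne. \emph{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. 1755, Springer, 2001, 260--264.

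\bibitem[MM03]{MM} C. Mantegazza and A.~C. Mennucci. Hamilton--Jacobi equations and distance functions on Riemannian manifolds. \emph{Appl. Math. Optim.} 47 (2003), 1--25.

\bibitem[MR20]{MR1} R.~A.~E. Mendes and M. Radeschi. Laplacian algebras, manifold submetries, and the inverse invariant theory problem. \emph{Geom. Funct. Anal.} 30 (2020), 536--573.

\bibitem[Rad14]{Ra} M. Radeschi. Clifford algebras and new singular Riemannian foliations in spheres. \emph{Geom. Funct. Anal.} 24 (2014), 1660--1682.

\bibitem[Tsi97]{Ts} B. Tsirelson. Triple points: from non-Brownian filtrations to harmonic measures. \emph{Geom. Funct. Anal.} 7 (1997), 1096--1142.

\bibitem[Yor79]{Yo} M. Yor. Les filtrations de certaines martingales du mouvement brownien dans $\R^n$. \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math. 721, Springer, 1979, 427--440.

\end{thebibliography}
\end{document}
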